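\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{euscript}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\g}{{\mathbf{g}}}
\newcommand{\La}{{\mathfrak{g}}}
\newcommand{\PP}{{\mathsf{P}}}
\newcommand{\PPdom}{{\mathsf{P}_{\Delta}}}
\newcommand{\Proj}{{\EuScript{P}}}
\newcommand{\famod}{{\mathcal{I}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\bi}{{\bar{\imath}}}
\newcommand{\TT}{{\mathsf{T}}}
\newcommand{\qq}{{\mathbf{q}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{corollary*}{Corollary}
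\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Mapping cones and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of Khoroshkin's theorem that the dual Macdonald polynomials are the Euler characteristics of $\Ext$-orthogonal complexes of modules over $\g\otimes\C[x,\xi]$.

The theorem rests on a left adjoint functor between derived categories. We obtain this functor by taking one mapping cone in each inner degree, in increasing order. The key property then reduces to the acyclicity of the cone of an identity map. The proof covers the general case of graded Lie superalgebras with anti-involution, and it gives the terms of the complexes explicitly.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

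Fix a complex semisimple Lie algebra $\g$, and write $\PP$, $\PPdom$ and $W$ for its weight lattice, set of dominant weights and Weyl group. The characters $s_\lambda$ of the irreducible modules $L(\lambda)$, $\lambda\in\PPdom$, form a basis of $\Lambda:=\Z[\PP]^W$. Orthogonalizing this basis with respect to a pairing that depends on two parameters $q,t$, one obtains the Macdonald polynomials $P_\lambda$ \cite{Mac}. The elements $P_\lambda/\langle P_\lambda,P_\lambda\rangle$ are called the dual Macdonald polynomials.

A.\,Khoroshkin \cite{Kh} lifted this orthogonalization to complexes of bigraded modules over the Lie superalgebra $\La=\g\otimes\C[x,\xi]$, where $x$ is even and $\xi$ is odd. More generally, $\La$ may be any $\Z_+^r$-graded Lie superalgebra with an anti-involution, finite-dimensional components and $\La_0=\g$. Choose any total order $\leq$ on $\PPdom$ that refines the dominance order. Let $\calD^-(\famod)$ be the derived category of graded $\La$-modules, with the finiteness conditions of Section~\ref{sec::setup}, and let
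$$
\bi_\lambda:\calD^-_{\leq\lambda}(\famod)\longrightarrow\calD^-(\famod)
$$
be the inclusion of those complexes whose cohomology contains only $\g$-modules $L(\mu)$ with $\mu\leq\lambda$. Denote by $\Proj(\lambda)$ the $\La$-module induced from $L(\lambda)$, by $\{v\}$ the shift of the inner grading, and by $\vee$ the graded dual twisted by the anti-involution. We reprove the following result, which is the first theorem in the Introduction of \cite{Kh}, in the generality of \cite[\S5]{Kh}.

\begin{theorem*}[Theorem~\ref{thm::main}]
The functor $\bi_\lambda$ has a left adjoint $\bi^!_\lambda$. For all $i\in\Z$ and $v\in\Z^r$ the complexes $X_\lambda:=\bi_\lambda\bi_\lambda^!\Proj(\lambda)$ satisfy
$$
\Ext^i\bigl(X_\lambda\{v\},X_\mu^\vee\bigr)\simeq
\begin{cases}
0,&\text{if }\lambda\neq\mu,\\
\bigl([H^{-i}(X_\lambda)_v]^\lambda\bigr)^*,&\text{if }\lambda=\mu,
\end{cases}
$$
where $[\ \cdot\ ]^\lambda$ is the (finite-dimensional) subspace of weight $\lambda$.
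\end{theorem*}

\begin{corollary*}[Corollary~\ref{cor::Mac}]
The Euler characteristics $\chi(X_\lambda)$ form an orthogonal basis, and they are the dual Macdonald polynomials. If $z_\lambda$ is the coefficient of $s_\lambda$ in $\chi(X_\lambda)$, then $P_\lambda=\chi(X_\lambda)/z_\lambda$ and $\langle P_\lambda,P_\lambda\rangle=z_\lambda^{-1}$.
\end{corollary*}

Here is the idea. Given a complex $M$, let $V$ be the sum of its isotypic components of types $\nu>\lambda$ in a single inner degree $n$. Replace $M$ by the cone of the action map $\Proj(V)\to M$, where $\Proj(V)$ is the induced complex. Nothing changes in degrees below $n$. In degree $n$ the unwanted part becomes the cone of $\mathrm{id}_V$, so it is acyclic. Do this once for each $n$, from the bottom up. The result is $\bi^!_\lambda M$.

\medskip
\noindent\textbf{A historical remark.}
The construction in \cite[\S5]{Kh} runs along the homological degree. For a module, one chooses a projective surjecting onto the submodule generated by the unwanted weights, passes to the kernel, and repeats. One then has to estimate the inner degrees of the kernels and to compute the cohomology of the resulting cone. The extension from modules to complexes is only indicated there, and the functor is obtained from the theory of admissible subcategories \cite{BK}.

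Adjoints of this kind are also supplied by two general theories. The first is that of derived quotients by idempotents (\cite{Dr}, \cite[Proposition~2.10]{KY}, \cite[\S9]{BCL}). It passes through dg algebras and unbounded derived categories, so finiteness has to be checked separately. The second uses the bar complex, or equivalently an infinite power of a single cone; see \cite{Ho}, which is the construction closest to ours. In the present situation both of these have infinite-dimensional graded components. Besides a contracting homotopy one therefore needs a normalization.

What we change is the order of the work: each inner degree gets its own cone, which is used exactly once. Modules and complexes are then treated together, and every graded component is complete after finitely many steps. There are no choices, kernels or bar differentials. Each step is a mutation in the sense of Bondal \cite{Bo}, and sorting projectives by the degree of their generators is a familiar device, see e.g.\ \cite[Lemma~2.3]{Or}. The deduction of orthogonality from the adjunction is Khoroshkin's; we only replace his second, right adjoint by a symmetry. The identification of the two pairings is obtained from the Chevalley--Eilenberg complex in \cite{Kh} and \cite[Theorem~1.5]{FKM}. Here it follows from the PBW theorem and the duality between projectives and simples, which is also noted in \cite{Kh}. Other complexes categorifying Macdonald polynomials are built in \cite{KKM} from a categorification of the double affine Hecke algebra; their orthogonality is stated there as a conjecture for general $\g$.

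\subsection{Outline of the paper}
Section~\ref{sec::framework} fixes the notation and treats the pairing. Section~\ref{sec::main} contains the construction and the proofs of the theorem and the corollary. Section~\ref{sec::examples} is not needed for these proofs. In it we list the terms of $X_\lambda$, show that BGG reciprocity makes $X_\lambda$ a module, and examine the boundedness condition on complexes. The criteria for BGG reciprocity given in \cite{Kh} are separate results, which we do not discuss.

\section{Framework}
\label{sec::framework}

\subsection{Graded Lie superalgebras with anti-involution}
\label{sec::setup}
Let $\La=\bigoplus_{v\in\Z_+^r}\La_v$ be a graded Lie superalgebra over $\C$ such that $\dim\La_v<\infty$ and $\La_0=\g$ is a semisimple Lie algebra. Let $\tau$ be a degree-preserving anti-involution of $\La$ that extends the Cartan anti-involution of $\g$. Thus $\sigma:=-\tau$ is an automorphism and $\sigma^2=1$. We use the Koszul sign rule, and the parity is given by a homomorphism $p:\Z^r\to\Z/2$.\footnote{If the parity is not determined by the degree, append it to the degree as a $\Z/2$-valued coordinate. It contributes nothing to $|v|$ and only the sign to the monomial $\qq^v$ below. All proofs stay the same.} For $\g\otimes\C[x,\xi]$ one has $\deg x^k\xi^l=(k,l)$ and $p(k,l)=l$. The \emph{total degree} of $v\in\Z^r$ is $|v|:=v_1+\dots+v_r$.

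All modules are $\Z^r$-graded and locally finite over $\g$, all morphisms preserve the degree, and $M\{v\}_w:=M_{v+w}$. Following the displayed definition in \cite[\S1.1]{Kh}, we let $\famod$ be the category of $\La$-modules whose components are finite-dimensional and vanish outside some set $a+\Z_+^r$.

A complex $M$ is \emph{of finite type} if it is bounded above and $\bigoplus_iM^i\in\famod$. These complexes are the objects of $\calD^-(\famod)$. In particular the terms of $M$ have a common lower bound for the inner degree. This bound is left implicit in \cite{Kh}, where it is needed for Euler characteristics to be Laurent series; Section~\ref{sec::unbounded} shows what happens without it. The part of total degree $n$,
$$
M_{(n)}:=\bigoplus_{|v|=n}M_v,
$$
is a finite-dimensional complex of graded $\g$-modules.

The subcategory $\famod^{\leq\lambda}\subset\famod$ consists of the modules that contain only $L(\mu)$ with $\mu\leq\lambda$. Since $\leq$ refines dominance, this means that all their dominant weights are $\leq\lambda$. The full subcategory $\calD^-_{\leq\lambda}(\famod)$ consists of the complexes with cohomology in $\famod^{\leq\lambda}$.

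Let $N^\sigma$ be $N$ with the action twisted by $\sigma$, and let $N^\vee$ be the graded dual of $N^\sigma$. Then $H^i(N^\vee)_{-v}$ is dual to $H^{-i}(N)_v$, weight by weight, because $\tau$ fixes the Cartan subalgebra. In particular, these two $\g$-modules have the same character.

\subsection{Projectives and extension groups}
For a graded $\g$-module $V$ put $\Proj(V):=U(\La)\otimes_{U(\g)}V$. We abbreviate $\Proj(L(\lambda))$, with $L(\lambda)$ in degree $0$, to $\Proj(\lambda)$. Let $U_+$ be the augmentation ideal of the enveloping algebra of $\La_{>0}:=\bigoplus_{v\neq0}\La_v$. It has finite-dimensional components, all of positive total degree. The PBW theorem and Frobenius reciprocity give
\begin{equation}
\label{eq::PBW}
\Proj(V)=V\oplus(U_+\otimes V)\ \text{ over }\g,
\qquad
\Hom_\La(\Proj(V),N)=\Hom_\g(V,N).
\end{equation}
By complete reducibility over $\g$, the module $\Proj(V)$ is projective.

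We set $\Ext^i(M,N):=\Hom(M,N[i])$, taken in the derived category of all modules. We use the following standard fact \cite[Corollary~10.4.7]{We}: if $Q$ is a bounded above complex of projectives, then morphisms from $Q$ in the derived category are homotopy classes of chain maps. For $Q$ of finite type this holds equally in $\calD^-(\famod)$.

For complexes of projectives $X,Y$ of finite type we have
\begin{equation}
\label{eq::sym}
\Ext^i(X\{v\},Y^\vee)\simeq\Ext^i(Y\{v\},X^\vee).
\end{equation}
Indeed, the complex $\Hom^\bullet_\La(X\{v\},Y^\vee)$ is dual to the degree $v$ part of the $\La$-coinvariants of $X\otimes Y^\sigma$. Twisting by $\sigma$ does not change coinvariants, and $(X\otimes Y^\sigma)^\sigma\simeq Y\otimes X^\sigma$.

\subsection{Characters and Macdonald pairing}
Let $q=(q_1,\dots,q_r)$ and $\qq^v:=(-1)^{p(v)}q_1^{v_1}\cdots q_r^{v_r}$. For $\g\otimes\C[x,\xi]$ we call the variables $q,t$, so that $\qq^{(k,l)}=q^k(-t)^l$. The Euler characteristic of a complex of finite type is
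$$
\chi(M):=\sum_{i,v}(-1)^i\qq^v\ch M^i_v=\sum_{i,v}(-1)^i\qq^v\ch H^i(M)_v\ \in\ \Lambda[[q]][q^{-1}].
$$
Let $(\ ,\ )$ be the bilinear form on $\Lambda$ for which the $s_\lambda$ are orthonormal, extended to series coefficient by coefficient. Define
$$
\Omega:=1+\chi(U_+),\qquad \langle f,g\rangle:=(\Omega^{-1}f,\,g).
$$
Weyl's orthogonality formula says that $(f,g)=\frac1{|W|}\bigl[f\bar g\prod_{\alpha\in\Phi}(1-e^\alpha)\bigr]_1$. Here $\Phi$ is the root system, $\overline{e^\beta}=e^{-\beta}$, and $[\ \cdot\ ]_1$ is the coefficient of $e^0$. Take $\La=\g\otimes\C[x,\xi]$. By PBW, a basis vector of $\g$ of weight $\beta$ contributes to $\Omega$ the factor $\prod_{k\geq0}(1-tq^ke^\beta)/(1-q^{k+1}e^\beta)$. Hence
$$
\langle f,g\rangle=\frac1{|W|}\prod_{k\geq0}\left(\frac{1-q^{k+1}}{1-tq^k}\right)^{\operatorname{rk}\g}
\left[f\bar g\prod_{\alpha\in\Phi,\ k\geq0}\frac{1-q^ke^\alpha}{1-tq^ke^\alpha}\right]_1 .
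$$
This is the Macdonald pairing, and the scalar in front fixes its normalization. For every $\La$, the form $\langle\ ,\ \rangle$ agrees with the homological pairing:

\begin{lemma}
\label{lem::pairing}
Let $M,N$ be complexes of finite type, and let the terms of $M$ be induced modules $\Proj(V^i)$. Then
$$
\sum_{i,v}(-1)^i\qq^v\dim\Ext^i(M\{v\},N^\vee)=\langle\chi(M),\chi(N)\rangle .
$$
\end{lemma}
\begin{proof}
By \eqref{eq::PBW}, the complex $\Hom_\La^\bullet(M\{v\},N^\vee)$ is the sum of the spaces $\Hom_\g(V^i_a,N^j_b)$ with $a+b=v$, placed in cohomological degrees $-i-j$. It is finite-dimensional. So the left-hand side equals $(\chi(V),\chi(N))$, where $\chi(V):=\sum_i(-1)^i\chi(V^i)$. By \eqref{eq::PBW} again, $\chi(M)=\Omega\,\chi(V)$.
\end{proof}

The assumption on $M$ is no restriction, as we shall see after Lemma~\ref{lem::cones}. Let $\Lambda_{<\lambda}$ be the span of the $s_\mu$ with $\mu<\lambda$.

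\begin{definition}
\label{def::Mac}
The \emph{Macdonald polynomial} attached to $\La$ and $\lambda$ is the element $P_\lambda\in s_\lambda+\Lambda_{<\lambda}[[q]]$ such that $\langle P_\lambda,s_\mu\rangle=0$ for all $\mu<\lambda$.
\end{definition}

There is at most one such element. Indeed, let $f\in\Lambda_{<\lambda}[[q]]$ be orthogonal to $\Lambda_{<\lambda}$. Since $\Omega$ has constant term $1$, the part of $f$ of lowest total degree is orthogonal to $\Lambda_{<\lambda}$ for $(\ ,\ )$. This forces $f=0$.

The usual Macdonald polynomials, and the generalized ones of \cite{Kh}, are pairwise orthogonal and unitriangular for a partial order with finite lower sets. If $\leq$ refines that order, the polynomial of weight $\lambda$ is therefore orthogonal to $\Lambda_{<\lambda}$. After clearing denominators, the argument just given identifies it with $P_\lambda$.

\section{Macdonald polynomials as Euler characteristics}
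\label{sec::main}

\subsection{One cone in each degree}
Fix a subset $S\subset\PPdom$. For a $\g$-module $V$, let $\pi V$ be the sum of its isotypic components of types $\nu\in S$. The functor $\pi$ is exact. We call a complex \emph{$S$-induced} if it is bounded above and each of its terms has the form $\Proj(V)$ with $V=\pi V$.

\begin{lemma}
\label{lem::cones}
Every complex $M$ of finite type has a functorial, termwise split embedding into a complex $\TT M$ of finite type such that $\pi\TT M$ is acyclic and $\TT M/M$ is $S$-induced.
\end{lemma}
\begin{proof}
For $n\in\Z$ the inclusion $\pi M_{(n)}\subset M$ extends to a chain map from $\Proj(\pi M_{(n)})$ to $M$. Put
$$
T_nM:=\Cone\bigl(\Proj(\pi M_{(n)})\longrightarrow M\bigr)\ \supset\ M .
$$
This complex is of finite type, with the same upper bound on the cohomological degree as $M$ and the same lower bound on the inner degree. By \eqref{eq::PBW}, the complex $\Proj(\pi M_{(n)})$ vanishes in total degrees below $n$ and equals $\pi M_{(n)}$ in total degree $n$. Therefore:
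\begin{enumerate}
\item[(a)] $T_nM$ coincides with $M$ in total degrees below $n$;
\item[(b)] $\pi(T_nM)_{(n)}$ is the cone of the identity map of $\pi M_{(n)}$, so it is acyclic.
\end{enumerate}
Choose $m$ such that $M_{(n)}=0$ for $n<m$, and let $\TT M$ be the union of the chain
$$
M\ \subset\ T_mM\ \subset\ T_{m+1}T_mM\ \subset\ T_{m+2}T_{m+1}T_mM\ \subset\ \cdots .
$$
It does not depend on $m$, since $T_nM=M$ for $n<m$. By (a), we have $(\TT M)_{(n)}=(T_n\cdots T_mM)_{(n)}$. Thus $\TT M$ is of finite type, and $\pi\TT M$ is acyclic by (b). Each step adds to each term a direct summand $\Proj(V)$ with $V=\pi V$. This gives the remaining assertions.
\end{proof}

If $S=\PPdom$, then $\TT M$ is acyclic and $M\simeq(\TT M/M)[-1]$. So Lemma~\ref{lem::pairing} holds for all complexes of finite type.

The next lemma is the usual comparison argument for projective resolutions.

\begin{lemma}
\label{lem::vanish}
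Let $Q$ be $S$-induced, and let $N$ be any complex of modules such that $\pi N$ is acyclic. Then every chain map $f:Q\to N$ is null-homotopic.
\end{lemma}
\begin{proof}
For $Q^i=\Proj(V)$, the complex $\Hom_\La(Q^i,N)=\Hom_\g(V,\pi N)$ is acyclic. We construct $h^i:Q^i\to N^{i-1}$ with $f^i=dh^i+h^{i+1}d$ by descending induction, starting from $h^i=0$ for $i\gg0$. We have
$$
d(f^i-h^{i+1}d)=(f^{i+1}-dh^{i+1})d=h^{i+2}dd=0 .
$$
Hence $f^i-h^{i+1}d=dh^i$ for some $h^i$.
\end{proof}

\subsection{The adjoint functor and orthogonality}

\begin{theorem}
\label{thm::main}
For $S=\{\nu:\nu>\lambda\}$, the assignment $M\mapsto\TT M$ defines a left adjoint $\bi^!_\lambda$ to $\bi_\lambda$. The complexes $X_\lambda=\bi_\lambda\bi^!_\lambda\Proj(\lambda)$ satisfy, for all $i$ and $v$,
$$
\Ext^i(X_\lambda\{v\},X_\mu^\vee)=0\ \text{ for }\mu\neq\lambda,
\qquad
\Ext^i(X_\lambda\{v\},X_\lambda^\vee)\simeq\bigl([H^{-i}(X_\lambda)_v]^\lambda\bigr)^* .
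$$
\end{theorem}
\begin{proof}
Let $N$ be any complex whose cohomology contains only $L(\mu)$ with $\mu\leq\lambda$, so that $\pi N$ is acyclic. By Lemmas~\ref{lem::cones} and~\ref{lem::vanish}, there are no nonzero morphisms from $\TT M/M$ to shifts of $N$ in the derived category. The triangle $M\to\TT M\to\TT M/M$ then shows that the restriction map
$$
\Hom(\TT M,N)\longrightarrow\Hom(M,N)
$$
is bijective. Since $\TT M\in\calD^-_{\leq\lambda}(\famod)$, this is the universal property of a left adjoint.

Taking $M=\Proj(\lambda)$, shifting $N$ and using \eqref{eq::PBW}, we obtain
\begin{equation}
\label{eq::represent}
\Ext^i(X_\lambda\{v\},N)=\Hom_\g\bigl(L(\lambda),H^i(N)_{-v}\bigr)=[H^i(N)_{-v}]^\lambda .
\end{equation}
The second equality holds because $\lambda$ is not a weight of $L(\mu)$ for $\mu<\lambda$. If $\mu\leq\lambda$, we may take $N=X_\mu^\vee$. The right-hand side is then $([H^{-i}(X_\mu)_v]^\lambda)^*$, which vanishes for $\mu<\lambda$. The case $\mu>\lambda$ follows from \eqref{eq::sym}, since $X_\lambda$ and $X_\mu$ are complexes of projectives.
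\end{proof}

\begin{corollary}
\label{cor::Mac}
Let $z_\lambda:=\sum_{i,v}(-1)^i\qq^v\,[H^i(X_\lambda)_v:L(\lambda)]$. Then
$$
P_\lambda=\frac{\chi(X_\lambda)}{z_\lambda},\qquad
\langle P_\lambda,P_\lambda\rangle=\frac1{z_\lambda},\qquad
\chi(X_\lambda)=\frac{P_\lambda}{\langle P_\lambda,P_\lambda\rangle}.
$$
The elements $\chi(X_\lambda)$ form an orthogonal topological basis of $\Lambda[[q]]$ over $\Z[[q]]$.
\end{corollary}
\begin{proof}
Since $\pi L(\lambda)=0$, the step $T_0$ does not change $\Proj(\lambda)$. By (a), the series $\chi(X_\lambda)\in\Lambda[[q]]$ has constant term $s_\lambda$. So these series form a topological basis, and $z_\lambda$ is invertible in $\Z[[q]]$. They are orthogonal by Theorem~\ref{thm::main} and Lemma~\ref{lem::pairing}.

Computing $\chi(X_\lambda)$ on cohomology gives $\chi(X_\lambda)\in z_\lambda s_\lambda+\Lambda_{<\lambda}[[q]]$. Formula \eqref{eq::represent} with $N=L(\mu)^\vee\simeq L(\mu)$ and Lemma~\ref{lem::pairing} give $\langle\chi(X_\lambda),s_\mu\rangle=\delta_{\lambda\mu}$ for $\mu\leq\lambda$. Hence $\chi(X_\lambda)/z_\lambda$ satisfies Definition~\ref{def::Mac}, and $\langle\chi(X_\lambda),P_\lambda\rangle=1$. The three identities follow.
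\end{proof}

\section{Examples and complements}
\label{sec::examples}

\subsection{The terms of the complexes}
Put $F_nM:=\Proj(\pi M_{(n)})$. If we forget the differential, then $T_nM=M\oplus F_nM[1]$, and so
\begin{equation}
\label{eq::terms}
\TT M=\bigoplus_{k\geq0}\ \bigoplus_{n_1<\dots<n_k}F_{n_k}\cdots F_{n_1}M\,[k].
\end{equation}
These are the terms of a normalized bar complex. In particular $\TT$ is an exact functor on complexes, and
$$
X_\lambda=\bigl(\cdots\to\Proj(V_2)\to\Proj(V_1)\to\Proj(V_0)\bigr),
\qquad V_0=L(\lambda),\quad V_{k+1}=\pi(U_+\otimes V_k),
$$
where $\pi$ keeps the types $\nu>\lambda$.

\begin{example}
Let $\La=\mathfrak{sl}_2\otimes\C[x,\xi]$ and $\lambda=0$, with the usual order on $\PPdom=\Z_+$. Then $\chi(\Proj(0))=\Omega=1+(q-t)s_2+\cdots$, and the coefficient of $s_0$ in total degree $2$ is $q^2-qt$. The step $T_1$ subtracts $(q-t)s_2\Omega$. The later steps do not affect the coefficient of $s_0$ in total degrees $\leq2$. Thus
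$$
z_0=1+(q^2-qt)-(q-t)^2+\cdots=1+qt-t^2+\cdots .
$$
This agrees with the classical value $\langle1,1\rangle^{-1}=\prod_{k\geq0}(1-t^2q^k)/(1-tq^{k+1})$.
\end{example}

\subsection{Categories with BGG reciprocity}
The \emph{standard module} $\Delta(\mu)$ is the largest quotient of $\Proj(\mu)$ that lies in $\famod^{\leq\mu}$. The kernel $K(\mu)$ of $\Proj(\mu)\to\Delta(\mu)$ lives in positive total degrees. We say that \emph{BGG reciprocity} holds if each $K(\mu)$ has a filtration $K(\mu)=K^0\supset K^1\supset\cdots$ with zero intersection whose nonzero successive quotients are shifts of modules $\Delta(\nu)$ with $\nu>\mu$. The following statement from \cite[\S5]{Kh} also follows by induction on the inner degree.

\begin{proposition}
If BGG reciprocity holds, then $X_\lambda\simeq\Delta(\lambda)$ for all $\lambda$.
\end{proposition}
\begin{proof}
Let $S=\{\nu:\nu>\lambda\}$. For $\nu\in S$ the module $\Proj(\nu)$ has no nonzero morphisms to $\calD^-_{\leq\lambda}(\famod)$. Hence $\TT\Proj(\nu)\simeq0$ and $\TT\Delta(\nu)\simeq\TT K(\nu)[1]$.

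Suppose that $\TT K(\mu)$ is acyclic in total degrees $\leq n$ for all $\mu\geq\lambda$; this is clear for $n=0$. Then the same holds for $\TT\Delta(\nu)$ with $\nu>\lambda$. In the filtration of $K(\mu)$ these standard modules occur with total degree raised by at least one. Moreover, for large $j$ both $K^j$ and $\TT K^j$ vanish in total degrees $\leq n+1$. By exactness, $\TT K(\mu)$ is acyclic in total degrees $\leq n+1$.

Thus $\TT K(\lambda)$ is acyclic, and $X_\lambda\simeq\TT\Delta(\lambda)=\Delta(\lambda)$.
\end{proof}

\subsection{Complexes without a common lower bound}
\label{sec::unbounded}
The adjoint also exists on the derived category $\widetilde\calD$ of \emph{all} bounded above complexes with terms in $\famod$. Indeed, the construction of $\TT$ uses only a lower bound on the total degree. So we may put $\TT M:=\bigcup_m\TT\bigl(\bigoplus_{n\geq m}M_{(n)}\bigr)$. The complex $\pi\TT M$ is a union of acyclic complexes, and hence is acyclic. Formula \eqref{eq::terms} remains valid, and only finitely many $k$ contribute to a given cohomological degree. Therefore $\TT M\in\widetilde\calD$, the quotient $\TT M/M$ is $S$-induced, and the proof of Theorem~\ref{thm::main} applies unchanged.

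Between $\calD^-(\famod)$ and $\widetilde\calD$ lies the full subcategory $\calD'$ of complexes with $\dim\bigoplus_iM^i_v<\infty$ for every $v$, but with no common lower bound. On $\calD'$ the adjoint need not exist. So the common bound has to be read into the finiteness condition of \cite{Kh}.

\begin{example}
Let $\La=\mathfrak{sl}_2\otimes\C[x,\xi]$, $\lambda=0$ and $M=\bigoplus_{n\geq1}L(2n)\{0,n\}[n]\in\calD'$. We have $\chi(\TT L(2n))=c_ns_0$ for some $c_n\in\Z[[q,t]]$, and the adjunction gives $c_n\langle s_0,s_0\rangle=\langle s_{2n},s_0\rangle$. At $q=0$,
$$
\Omega^{-1}=\sum_{k\geq0}t^k\ch S^k(\mathfrak{sl}_2)=\frac1{1-t^2}\sum_{n\geq0}t^ns_{2n},
$$
so $c_n|_{q=0}=t^n$. Hence every summand of $M$ contributes to the cohomology of $\TT M$ in bidegree $(0,0)$, and this cohomology is infinite-dimensional.

Suppose that $M\to Y$ were universal among morphisms to objects of $\calD'$ with cohomology in $\famod^{\leq0}$. It would factor through a morphism $\TT M\to Y$ whose cone $C$ has no nonzero morphisms to the objects $L(0)\{v\}[i]$. If $C\not\simeq0$, its top cohomology surjects onto some $L(0)\{v\}$, which produces such a morphism. So $Y\simeq\TT M$, contradicting $Y\in\calD'$.
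\end{example}

\end{document}
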